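\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand\bK{\mathbb K}
\newcommand\bP{\mathbb P}
\newcommand\bF{\mathbb F}
\newcommand\bA{\mathbb A}
\newcommand\bZ{\mathbb Z}
\newcommand\mC{\mathcal C}
\newcommand\mP{\mathcal P}
\newcommand\mG{\mathcal G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MAut}{MAut}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand\gL{\Gamma\mathrm{L}}
\newcommand\PgL{\mathrm{P}\Gamma\mathrm{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Automorphisms of Grassmann codes from a single point]{Automorphisms of Grassmann codes and Schubert divisors from a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

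\begin{abstract}
We give a short proof of the theorem of Ghorpade and Kaipa that every automorphism of a Schubert divisor extends uniquely to the ambient Grassmannian. The proof works over any field and consists in normalizing the automorphism on the lines through one point. It uses neither Chow's theorem nor the fundamental theorem of projective geometry. The same argument determines the automorphism groups of Grassmann codes, and with one more step those of affine Grassmann codes. For the latter we supply a missing argument over the binary field, and show that one binary code is an exception to the published description.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\mC\subset\bF_q^n$ be a linear code. The maps of $\bF_q^n$ that permute the coordinates, rescale them, and apply a field automorphism to all of them form a group, and the stabilizer of $\mC$ in this group is the automorphism group $\Aut(\mC)$. Its linear elements form the monomial automorphism group $\MAut(\mC)$, and its coordinate permutations form the permutation automorphism group $\PAut(\mC)$. When $\mC$ comes from a set $\mP$ of points in a projective space, finding these groups amounts to finding the group $\Aut(\mP)$ of collineations of the span of $\mP$ that preserve $\mP$.

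Three such sets concern us here. The first is the Grassmannian $G$ of $\ell$-dimensional subspaces of $\bK^m$ in its Pl\"ucker embedding, where $\bK$ is a field and $1<\ell<m$. The second is the Schubert divisor $\Omega$ of subspaces that meet a fixed $(m-\ell)$-dimensional subspace $U$ nontrivially. The third is the big cell $W_0=G\setminus\Omega$. For finite $\bK$ they give the Grassmann code, the Schubert divisor code, and the affine Grassmann code of Beelen, Ghorpade and H{\o}holdt \cite{BGH1,BGH2}. Their automorphism groups are the subject of the paper \cite{GK} of Ghorpade and Kaipa. There $\Aut(G)$ is read off from Chow's theorem \cite{Chow} on line-preserving bijections (see also Westwick \cite{Westwick}), and $\Aut(W_0)$ is then identified with the stabilizer of $\Omega$ in $\Aut(G)$. The hardest result, \cite[Theorem 5.9]{GK}, says that automorphisms of $\Omega$ extend uniquely to $G$. Its proof rests on eight auxiliary statements. It classifies the maximal linear subspaces of $\Omega$ and of its open cell, rebuilds the points of $W_0$ as Segre varieties inside $\Omega$, treats $m=2\ell$ by a connectivity argument, and ends with Chow's theorem. Among related works, Pra\.zmowski and \.Zynel \cite{PZ} extend automorphisms of spine spaces, Pankov \cite{Pankov} recovers a Grassmann graph from a subgraph by means of maximal cliques, and Pi\~nero \cite{Pinero} studies which automorphisms of $G$ preserve a given Schubert variety.

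We derive the results on $G$, $W_0$ and $\Omega$ from one extension theorem (Theorem~\ref{extension}). The idea is to look at $\Omega$ from a point $o$ that contains $U$ or is contained in it. Every line of $G$ through $o$ lies in $\Omega$, and so does every shortest path from a point of $\Omega$ to $o$. The lines through $o$ form a cone over the matrices of rank one, so an automorphism of $\Omega$ agrees on them with an evident automorphism of $G$. An induction on the distance from $o$ shows that the two agree everywhere. The argument applies equally to $G$ itself and to other Schubert varieties. The resulting groups are given in Theorems \ref{autG}, \ref{autW} and \ref{autOmega}.

Two boundary cases have to be excluded from the statements in \cite{GK}, because those statements are false there. If $\ell=m-1$, automorphisms of $\Omega$ extend, but not uniquely. If $(\bK,\ell,m)=(\bF_2,2,4)$, then $\Aut(W_0)$ is ten times as large as the stabilizer of $\Omega$. We determine the groups in both cases. The second exception reflects a gap over $\bF_2$ in the proof of \cite[Theorem 4.2]{GK}, which Lemma~\ref{binary} fills for all other parameters.

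Our main ingredient is the classical description of linear maps preserving rank one (see \cite{MM,Wan}), of which we include a proof. The strategy of controlling a map near one point and then propagating is also an old one. It appears in the rigidity theorem of Tits for spherical buildings \cite[Theorem 4.1.1]{Tits} and in the extension theorem of Hwang and Mok \cite{HM}. Neither result is used below, and we assume only basic facts about exterior powers.

\section{Projective Systems and Their Automorphisms}\label{sec2}

Let $E$ be a finite dimensional vector space over a field $\bK$. We write $\gL(E)$ for the group of bijective semilinear maps of $E$, and $\PgL(E)=\gL(E)/\bK^\times$. If $\dim E\ge2$, a semilinear map that fixes every point of $\bP(E)$ is a scalar. For a set $\mP\subset\bP(E)$ that spans $E$, let $\gL(\mP)$ be the stabilizer of $\mP$ in $\gL(E)$, and let
\[
\Aut(\mP)=\gL(\mP)/\bK^\times .
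\]

Suppose that $\bK$ is finite, and let $x_1,\dots,x_n\in E$ represent the distinct points of $\mP$. The code of the projective system $\mP$ is
\[
\mC=\{(\omega(x_1),\dots,\omega(x_n)):\omega\in E^*\}\simeq E^*.
\]
An automorphism of $\mC$ acts on $E^*$, and its contragredient permutes the lines $\bK x_i$. Conversely, each $f\in\gL(\mP)$ satisfies $f(x_i)=c_ix_{\pi(i)}$ for a unique permutation $\pi$ and unique scalars $c_i$, and these define an automorphism of $\mC$. This gives the usual identification (see \cite[\S2]{GK})
\begin{equation}\label{dictionary}
\Aut(\mC)\simeq\gL(\mP).
\end{equation}
Under it, $\MAut(\mC)$ corresponds to the linear maps, and $\PAut(\mC)$ to the linear maps that permute the vectors $x_i$.

\section{Grassmann Codes}\label{sec3}

From now on $1<\ell<m$, the space $V=\bK^m$ has standard basis $e_1,\dots,e_m$, and $\Lambda=\wedge^\ell V$. The field $\bK$ is arbitrary, except that it is finite whenever codes are mentioned. We identify a subspace of $V$ with the point represented by the wedge product of a basis. Thus $G\subset\bP(\Lambda)$, and $G$ is the common zero set of the Pl\"ucker quadratic forms. Two points of $G$ are \emph{adjacent}, or \emph{neighbours}, if they intersect in dimension $\ell-1$. Recall that two distinct points of $G$ are adjacent if and only if the line joining them lies in $G$.

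When $m=2\ell$, we give $V$ the symmetric bilinear form with $\langle e_i,e_j\rangle=\delta_{i+j,m+1}$. Let $\sigma\in\GL(\Lambda)$ be its Hodge star operator. It permutes the standard basis of $\Lambda$ up to signs, and acts on $G$ by $\gamma\mapsto\gamma^\perp$.

Let $\Gamma\subset\gL(\Lambda)$ be the group generated by the scalars, the maps $\wedge^\ell g$ with $g\in\gL(V)$, and, if $m=2\ell$, the operator $\sigma$. Its elements preserve $G$.

\subsection{An extension theorem}
Fix $o\in G$ and put $d(\gamma)=\ell-\dim(\gamma\cap o)$. A \emph{step from $\gamma$ towards $o$} is a point
\[
\beta+\bK v,\quad\text{where $\beta$ is a hyperplane of $\gamma$ containing $\gamma\cap o$, and $v\in o\setminus\gamma$.}
\]
Such a point is adjacent to $\gamma$, and $d(\beta+\bK v)=d(\gamma)-1$.

\begin{definition}
Let $X\subset G$ have span $L\subset\Lambda$. We say that $X$ is \emph{centred at $o$} if $X=G\cap\bP(L)$, and $X$ contains $o$, all neighbours of $o$, and all steps from points of $X$ towards $o$.
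\end{definition}

For example, $G$ is centred at each of its points. In the rest of this subsection, $X$ is centred at $o$ and has span $L$. Note that $X$ contains the line through any two of its points that are adjacent.

\begin{lemma}\label{scalar}
A semilinear map $L\to\Lambda$ that fixes every point of $X$ is a scalar.
\end{lemma}

\begin{proof}
The map is a scalar on each line of $X$; in particular it is linear. Taking steps, we can join each point of $X$ to $o$ by a chain of such lines. So all these scalars are equal.
\end{proof}

\begin{lemma}\label{rigid}
Let $\varphi:X\to G$ be an injective map taking adjacent points to adjacent points. If $\varphi$ fixes $o$ and its neighbours, then it fixes every point of $X$.
\end{lemma}

\begin{proof}
We use induction on $d=d(\gamma)$. Let $\gamma\in X$ have $d\ge2$, and put $\eta=\varphi(\gamma)$. The steps from $\gamma$ towards $o$ are fixed, so $\eta$ is adjacent to all of them.

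Let $\beta$ be a hyperplane of $\gamma$ containing $\gamma\cap o$, and suppose that $\beta\not\subset\eta$. For each $v\in o\setminus\gamma$, the space $\eta\cap(\beta+\bK v)$ is a hyperplane of $\beta+\bK v$ different from $\beta$. Hence $v\in\beta+\eta$ and $\dim(\beta+\eta)=\ell+1$. These vectors $v$ span $o$, so $\beta+o\subset\beta+\eta$. Since $\dim(\beta+o)=\ell+d-1$, we get $d=2$ and $\beta+o=\beta+\eta$. Thus every $\beta$ satisfies one of the following:
\[
\text{(i) }\ \beta\subset\eta;\qquad\qquad\text{(ii) }\ d=2\ \text{ and }\ \eta\subset\beta+o.
\]
As $d\ge2$, there are at least three choices of $\beta$. So two of them, $\beta$ and $\beta'$, satisfy the same alternative. In case (ii) we would have $\eta\subset(\beta+o)\cap(\beta'+o)=o$, so that $\varphi(\gamma)=\varphi(o)$, contrary to injectivity. Hence (i) holds, and $\eta=\beta+\beta'=\gamma$.
\end{proof}

The next lemma is the classical fact mentioned in the introduction.

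\begin{lemma}\label{segre}
Let $Y,Z$ be nonzero finite dimensional spaces, and let $\psi\in\GL(Y\otimes Z)$ take pure tensors to pure tensors. Then either $\psi$ is a \emph{product} $y\otimes z\mapsto a(y)\otimes b(z)$, or $\dim Y=\dim Z$ and $\psi$ is a \emph{flip} $y\otimes z\mapsto b(z)\otimes a(y)$, where $a$ and $b$ are linear isomorphisms.
\end{lemma}

\begin{proof}
By symmetry assume $\dim Y\le\dim Z$. If $y\otimes z+y'\otimes z'$ is pure, then $y,y'$ or $z,z'$ are dependent. So a subspace consisting of pure tensors lies in some $y\otimes Z$ or some $Y\otimes z$. Hence for $y\ne0$ the space $\psi(y\otimes Z)$ equals some $y'\otimes Z$ or, if $\dim Y=\dim Z$, some $Y\otimes z'$. Spaces of different kinds meet nontrivially, whereas $y_1\otimes Z$ and $y_2\otimes Z$ do not when $y_1,y_2$ are independent. So only one kind occurs. After composing with a flip if necessary, we may assume it is the first.

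For a basis $(y_i)$ of $Y$ we now have $\psi(y_i\otimes z)=y_i'\otimes b_i(z)$, where $(y_i')$ is a basis and $b_i\in\GL(Z)$. Likewise $\psi(\sum y_i\otimes z)=(\sum c_iy_i')\otimes b(z)$ for some scalars $c_i$ and some $b\in\GL(Z)$. Thus $b_i=c_ib$, and $\psi$ is a product with $a(y_i)=c_iy_i'$.
\end{proof}

\begin{theorem}\label{extension}
Let $X\subset G$ be centred at $o$, with span $L$. Every injective semilinear map $f:L\to\Lambda$ that takes $X$ into $G$ is the restriction of a unique element of $\Gamma$.
\end{theorem}

\begin{proof}
An element of $\Gamma$ that is the identity on $L$ fixes $G$ pointwise by Lemma~\ref{rigid}, and so is the identity by Lemma~\ref{scalar}. This proves uniqueness.

For existence we are free to replace $f$ by $hf$ with $h\in\Gamma$, and we do so until $f$ is the identity. Choose a basis $v_1,\dots,v_m$ of $V$ whose first $\ell$ vectors span $o$. Let $W$ be the span of the others, and put $x=v_1\wedge\dots\wedge v_\ell$. We may assume at once that $f$ is linear and $f(x)=x$. Since $f$ takes lines of $X$ to lines of $G$, it takes adjacent points to adjacent points.

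For $A\in\Hom(o,W)=o^*\otimes W$, put
\[
\tau(A)=\sum_{i=1}^{\ell}v_1\wedge\dots\wedge Av_i\wedge\dots\wedge v_\ell .
\]
If $A=\xi\otimes w\neq0$, then $\tau(A)=y\wedge w$, where $y\in\wedge^{\ell-1}o$ represents $\ker\xi$. So the neighbours of $o$ are exactly the points represented by $cx+\tau(A)$ with $c\in\bK$ and $A$ of rank one. Such a neighbour meets $o$ in $\ker A$, and spans $o+\im A$ with it. The span of $o$ and its neighbours is therefore
\[
T=\bK x\oplus\tau(o^*\otimes W).
\]
The map $f$ takes $T$ into itself, hence onto itself. It induces a linear automorphism $\bar f$ of $T/\bK x=o^*\otimes W$ that takes pure tensors to pure tensors. By Lemma~\ref{segre}, $\bar f$ is a product, or $m=2\ell$ and $\bar f$ is a flip.

In the second case choose $c\in\bK^\times$ and $g\in\GL(V)$ such that $\sigma'=c(\wedge^\ell g)\sigma$ fixes $x$. This map takes the neighbours of $o$ containing $\ker\xi$ to those contained in some $o+\bK w$. So $\bar\sigma'(\xi\otimes W)=o^*\otimes w$, and $\bar\sigma'$ is a flip too. Replacing $f$ by $\sigma'f$, we are in the first case.

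Thus $\bar f(A)=g_2Ag_1^{-1}$ with $g_1\in\GL(o)$ and $g_2\in\GL(W)$. The element $(\det g_1)^{-1}\wedge^\ell(g_1\oplus g_2)$ of $\Gamma$ fixes $x$ and takes $\tau(A)$ to $\tau(g_2Ag_1^{-1})$. Composing with its inverse, we may assume that $\bar f$ is the identity.

For $i\le\ell<j$, let $x_{ij}$ be obtained from $x$ by replacing $v_i$ with $v_j$. These vectors and $x$ form a basis of $T$, and now $f(x_{ij})=x_{ij}+c_{ij}x$ for some scalars $c_{ij}$. Let $g\in\GL(V)$ be the identity on $o$ and take $v_j$ to $v_j+\sum_{i\le\ell}c_{ij}v_i$ for $j>\ell$. Then $\wedge^\ell g$ agrees with $f$ on $T$, so we may assume that $f$ is the identity on $T$. By Lemma~\ref{rigid} it fixes every point of $X$, and by Lemma~\ref{scalar} it is the identity on $L$.
\end{proof}

\subsection{The automorphism group of $C(\ell,m)$}
Let $\kappa$ be the $m\times m$ matrix with entries $\delta_{i+j,m+1}$. For $g\in\gL(V)$ given by $v\mapsto A\mu(v)$, where $\mu\in\Aut(\bK)$, let $g^\dagger$ be the map $v\mapsto\kappa (A^t)^{-1}\kappa\,\mu(v)$.

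\begin{theorem}\label{autG}
We have $\gL(G)=\Gamma$, and
\[
\Aut(G)\simeq\begin{cases}\PgL(V)&\text{if }m\ne2\ell,\\ \PgL(V)\rtimes\bZ/2\bZ&\text{if }m=2\ell.\end{cases}
\]
Here $g\in\PgL(V)$ acts as $\wedge^\ell g$. The group $\bZ/2\bZ$ is generated by $\sigma$, and acts on $\PgL(V)$ by $g\mapsto g^\dagger$.
\end{theorem}

\begin{proof}
The equality is Theorem~\ref{extension} for $X=G$. Every one-dimensional subspace of $V$ is an intersection of members of $G$, so $\PgL(V)$ acts faithfully on $G$. Now let $m=2\ell$. We have $\gamma^{\perp\perp}=\gamma$ and $(g\gamma)^\perp=g^\dagger(\gamma^\perp)$. By Lemma~\ref{scalar}, the relations $\sigma^2=1$ and $\sigma(\wedge^\ell g)\sigma^{-1}=\wedge^\ell g^\dagger$ hold up to scalars. Finally, $\sigma$ does not come from $\PgL(V)$. Indeed, it takes the members of $G$ containing an $(\ell-1)$-dimensional space to the hyperplanes of an $(\ell+1)$-dimensional space, and these have intersection $0$.
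\end{proof}

By \eqref{dictionary}, the Grassmann code $C(\ell,m)$ of the projective system $G$ has automorphism group $\Gamma$. To make this explicit, note that the faithfulness just proved shows that the maps $c\wedge^\ell g$ with $g$ linear form the group
\[
\mG=(\GL(V)\times\bK^\times)/\{(c,c^{-\ell}):c\in\bK^\times\}.
\]
When $m=2\ell$, the operator $\sigma$ commutes with the coordinatewise action of $\Aut(\bK)$. It fixes $e_1\wedge\dots\wedge e_\ell$ up to sign, so the scalar $\sigma^2$ equals $1$. Hence
\begin{equation}\label{Gamma}
\Aut(C(\ell,m))\simeq\Gamma=\begin{cases}\mG\rtimes\Aut(\bK)&\text{if }m\ne2\ell,\\ \mG\rtimes(\Aut(\bK)\times\bZ/2\bZ)&\text{if }m=2\ell,\end{cases}
\end{equation}
and omitting $\Aut(\bK)$ gives $\MAut(C(\ell,m))$.

\section{Affine Grassmann Codes}\label{sec4}

Let $U$ be the span of $e_1,\dots,e_{m-\ell}$, and let $U'$ be the span of the remaining basis vectors. Put
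\[
W_r=\{\gamma\in G:\dim(\gamma\cap U)=r\},\qquad\Omega=G\setminus W_0 .
\]
Let $p_0$ be the Pl\"ucker coordinate belonging to $e_{m-\ell+1}\wedge\dots\wedge e_m$, and let $H=\ker p_0$. Then $\Omega=G\cap\bP(H)$. The other standard basis vectors of $\Lambda$ represent points of $\Omega$, so $\Omega$ spans $H$.

The points of $W_0$ are the graphs of the matrices $A\in\Hom(U',U)$. Let $p(A)\in\Lambda$ be the vector with $p_0=1$ that represents the graph of $A$. Up to signs, its coordinates are the minors of $A$ of all sizes. The minors are linearly independent polynomials of degree at most one in each variable, so $W_0$ spans $\Lambda$. The affine Grassmann code $C^{\bA}(\ell,m)$ is the code defined by the vectors $p(A)$.

\subsection{Automorphisms of the big cell}
Let $P$, $\hat P$ and $\Gamma_\Omega$ be the stabilizers of $U$ in $\GL(V)$, of $U$ in $\gL(V)$, and of $\Omega$ in $\Gamma$, respectively.

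\begin{lemma}\label{stab}
The group $\Gamma_\Omega$ preserves every $W_r$. In the notation of Theorem~\ref{autG},
\[
\Gamma_\Omega/\bK^\times\simeq\begin{cases}\hat P/\bK^\times&\text{if }m\ne2\ell,\\ (\hat P/\bK^\times)\rtimes\bZ/2\bZ&\text{if }m=2\ell.\end{cases}
\]
\end{lemma}

\begin{proof}
The union of the subspaces in $W_0$ is $(V\setminus U)\cup\{0\}$. So $\wedge^\ell g$ preserves $W_0$ only if $g\in\hat P$, and then it preserves every $W_r$. If $m=2\ell$, then $U^\perp=U$. Hence $\dim(\gamma^\perp\cap U)=m-\dim(\gamma+U)=\dim(\gamma\cap U)$, and $\sigma$ preserves every $W_r$ as well.
\end{proof}

The next lemma is needed only for the field $\bF_2$, over which we identify points with nonzero vectors. It counts relations among four points of $W_0$, that is, words of weight four in the dual code; this dual code is studied in \cite{BGH2}.

\begin{lemma}\label{binary}
Let $\bK=\bF_2$, $\ell\le m-2$ and $m\ge5$. If $f\in\GL(\Lambda)$ preserves $W_0$, then $f(W_1)\subset G$.
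\end{lemma}

\begin{proof}
For $x\in\Lambda$, let $N(x)$ be the number of matrices $B$ with $p(B)+x\in W_0$. Then $N(f(x))=N(x)$.

Suppose that $x=p(A)+p(A')$, where $A-A'$ has rank $s\ge1$. The two summands are adjacent exactly when $s=1$. The group $P$ acts on matrices by translations and by row and column operations. So in computing $N(x)$ we may assume that $A'=0$ and $A=\left[\begin{smallmatrix}I_s&0\\0&0\end{smallmatrix}\right]$. Comparing minors of size one, we see that $N(x)$ counts the solutions $B$ of
\begin{equation}\label{four}
p(B)+p(B+A)=p(0)+p(A).
\end{equation}
If $s=1$, each nonzero coordinate of the left side is a minor of $B$ (possibly the empty one) that avoids the first row and the first column; more precisely, the left side depends only on such minors. So every $B$ supported on the first row and the first column is a solution, and $N(x)\ge2^{m-1}\ge16$. If $s\ge2$, take $i\in\{1,2\}$ and $j,k\ne i$. The minor on rows $i,j$ and columns $i,k$ in \eqref{four} gives $B_{jk}=A_{jk}B_{ii}$. These equations determine $B$ from $B_{11}$, $B_{12}$ and $B_{21}$, so $N(x)\le8$.

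Now let $x\in W_1$. Write $x=y\wedge u$, where $u\in U$ and $y$ represents a subspace $\beta$ with $\beta\cap U=0$. For $w\notin\beta+U$, the expression $x=y\wedge w+y\wedge(w+u)$ is a sum of two adjacent points of $W_0$. Hence $N(f(x))=N(x)\ge16$. So $f(x)$ is a sum of two distinct points of $W_0$, and these must be adjacent. Thus $f(x)\in G$.
\end{proof}

\begin{theorem}\label{autW}
If $(\bK,\ell,m)\ne(\bF_2,2,4)$, then $\gL(W_0)=\Gamma_\Omega$. Thus $\Aut(W_0)$ is the group in Lemma~\ref{stab}.
\end{theorem}

\begin{proof}
Let $f\in\gL(W_0)$ be $\mu$-semilinear. By Theorem~\ref{extension} it suffices to show that $f(G)\subset G$. If $\ell=m-1$, then $G=\bP(\Lambda)$, so assume $\ell\le m-2$. Let $R$ be a Pl\"ucker quadratic form. We must show that the quadratic form $Q=\mu^{-1}\circ R\circ f$ vanishes on every $W_r$. As in \cite[Theorem 4.2]{GK}, we use induction on $r$. The case $r=0$ is given, and Lemma~\ref{binary} covers $r=1$ when $\bK=\bF_2$.

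In the remaining cases, write a point of $W_r$ as $y\wedge u$, where $u\in U$ and $y$ represents a subspace $\beta$ with $\dim(\beta\cap U)=r-1$. The space $S=\beta+U$ has codimension $r$ in $V$, and $y\wedge w$ represents a point of $W_{r-1}$ for every $w\notin S$. So the quadratic form $q(w)=Q(y\wedge w)$ vanishes outside $S$. If $b$ is its polar form, then
\[
b(u,w)=q(u+w)-q(u)-q(w)=-q(u)\qquad\text{for all }w\notin S.
\]
As $V/S$ has more than two elements, we can choose $w,w'$ such that none of $w$, $w'$, $w+w'$ lies in $S$. Additivity of $b$ gives $q(u)=2q(u)$, so $q(u)=0$.
\end{proof}

\noindent{\bf Remark:} The exception is real. For $(\bK,\ell,m)=(\bF_2,2,4)$, the code consists of the functions on $2\times2$ matrices spanned by the affine functions and $\det$. The affine functions have weight $0$, $8$ or $16$. The other codewords are translates of $\det$ or $1+\det$, and have weight $6$ or $10$. So a permutation $\theta$ preserving the code must be an affine map. It preserves the code exactly when $\det\circ\,\theta+\det$ is affine. Over $\bF_2$, this means that the linear part of $\theta$ preserves the polar form of $\det$. Hence
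\[
\Aut(W_0)\simeq\bF_2^4\rtimes\mathrm{Sp}(4,\bF_2),
\]
a group of order $11520$, whereas $|\Gamma_\Omega|=2|P|=1152$. The words of weight $6$ form a classical $(16,6,2)$ design; see \cite{AS}. The proof of \cite[Theorem 4.2]{GK} puts a line inside $G$ once all but one of its points are known to lie in $G$. This needs three such points, and over $\bF_2$ there are only two.

\subsection{The automorphism groups of $C^{\bA}(\ell,m)$}

\begin{corollary}\label{affine}
Let $\bK$ be finite and $(\bK,\ell,m)\ne(\bF_2,2,4)$. Then $\Aut(C^{\bA}(\ell,m))\simeq\Gamma_\Omega$. This group and its monomial subgroup are given by \eqref{Gamma}, with $P$ in place of $\GL(V)$ in the definition of $\mG$. Moreover,
\[
\PAut(C^{\bA}(\ell,m))\simeq\begin{cases}P/\bK^\times&\text{if }m\ne2\ell,\\ (P/\bK^\times)\rtimes\bZ/2\bZ&\text{if }m=2\ell.\end{cases}
\]
\end{corollary}

\begin{proof}
The first assertions follow from \eqref{dictionary}, Theorem~\ref{autW} and Lemma~\ref{stab}. A linear element of $\Gamma_\Omega$ preserves $H$, and so multiplies $p_0$ by a constant. Thus exactly one of its scalar multiples permutes the vectors $p(A)$. Hence the permutation automorphism group is isomorphic to $(\Gamma_\Omega\cap\GL(\Lambda))/\bK^\times$.
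\end{proof}

\section{The Code of the Schubert Divisor}\label{sec5}

\subsection{Automorphisms of the Schubert divisor}
It remains to check that Theorem~\ref{extension} applies to $\Omega$.

\begin{lemma}\label{step}
Let $o\in G$, and let $S$ be a subspace of $V$ with $S\subset o$ or $o\subset S$. Then a step towards $o$ does not decrease the dimension of the intersection with $S$. Every neighbour of $o$ meets $S$ in dimension at least $\min(\ell,\dim S)-1$.
\end{lemma}

\begin{proof}
Consider a step from $\gamma$ to $\beta+\bK v$. If $S\subset o$, then $\gamma\cap S\subset\gamma\cap o\subset\beta$, so nothing is lost. If $o\subset S$, then passing from $\gamma$ to $\beta$ loses at most one dimension, and adjoining $v\in S$ gains one. For the last assertion, a neighbour of $o$ contains a hyperplane of $o$.
\end{proof}

\begin{theorem}\label{autOmega}
Let $\bK$ be any field and $2\le\ell\le m-2$. Restriction to $H$ is an isomorphism $\Gamma_\Omega\to\gL(\Omega)$. Consequently, every automorphism of $\Omega$ extends uniquely to an automorphism of $G$, and
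\[
\Aut(\Omega)\simeq\begin{cases}\hat P/\bK^\times&\text{if }m\ne2\ell,\\ (\hat P/\bK^\times)\rtimes\bZ/2\bZ&\text{if }m=2\ell.\end{cases}
\]
The extension is unique even among all line-preserving bijections of $G$. The extensions form the group $\Aut(W_0)$, unless $(\bK,\ell,m)=(\bF_2,2,4)$.
\end{theorem}

\begin{proof}
Let $o$ be the span of $e_1,\dots,e_\ell$, so that $o\subset U$ or $U\subset o$. Since $\min(\ell,m-\ell)\ge2$, Lemma~\ref{step} with $S=U$ shows that $\Omega$ is centred at $o$. By Theorem~\ref{extension}, each element of $\gL(\Omega)$ is the restriction of a unique element of $\Gamma$, which necessarily lies in $\Gamma_\Omega$. Conversely, $\Gamma_\Omega$ preserves the span $H$ of $\Omega$. This proves the first assertion, and Lemma~\ref{stab} gives the formula. A line-preserving bijection of $G$ that fixes $\Omega$ pointwise is the identity, by Lemma~\ref{rigid} with $X=G$. The last assertion is Theorem~\ref{autW}.
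\end{proof}

\noindent{\bf Remark:} For $\ell=m-1$ we have $G=\bP(\Lambda)$ and $\Omega=\bP(H)$. So $\Aut(\Omega)=\PgL(m-1,\bK)$ and every automorphism extends. The extension is not unique, since the transvections with axis $H$ fix $\Omega$ pointwise.

\smallskip
\noindent{\bf Remark:} The proof is not special to divisors. Let $V_j$ be the span of $e_1,\dots,e_j$, let $2\le\alpha_1<\dots<\alpha_\ell=m$, and consider the Schubert variety
\[
\Omega_\alpha=\{\gamma\in G:\dim(\gamma\cap V_{\alpha_i})\ge i\text{ for all }i\},
\]
which is a linear section of $G$. The condition for $i=\ell$ is vacuous, and $\min(\ell,\alpha_i)\ge i+1$ for $i<\ell$. So Lemma~\ref{step} shows that $\Omega_\alpha$ is centred at $V_\ell$. By Theorem~\ref{extension}, $\Aut(\Omega_\alpha)$ is isomorphic by restriction to the stabilizer of $\Omega_\alpha$ in $\Aut(G)$, the group studied in \cite{Pinero}.

\subsection{The automorphism group of $C_\Omega(\ell,m)$}
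Let $C_\Omega(\ell,m)$ be the code of the projective system $\Omega\subset\bP(H)$.

\begin{corollary}
Let $\bK$ be finite and $2\le\ell\le m-2$. Then
\[
\Aut(C_\Omega(\ell,m))\simeq\Gamma_\Omega\quad\text{and}\quad\MAut(C_\Omega(\ell,m))\simeq\Gamma_\Omega\cap\GL(\Lambda).
\]
Unless $(\bK,\ell,m)=(\bF_2,2,4)$, these are also the corresponding groups of $C^{\bA}(\ell,m)$.
\end{corollary}

\begin{proof}
An element of $\Gamma_\Omega$ is linear if and only if its restriction to $H$ is linear. Now apply \eqref{dictionary}, Theorem~\ref{autOmega} and Corollary~\ref{affine}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E. F. Assmus, Jr. and C. J. Salwach, The $(16,6,2)$ designs, \emph{Internat. J. Math. Math. Sci.} 2 (1979), 261--281.

\bibitem{BGH1} P. Beelen, S. R. Ghorpade and T. H{\o}holdt, Affine Grassmann codes, \emph{IEEE Trans. Inform. Theory} 56 (2010), 3166--3176.

\bibitem{BGH2} P. Beelen, S. R. Ghorpade and T. H{\o}holdt, Duals of affine Grassmann codes and their relatives, \emph{IEEE Trans. Inform. Theory} 58 (2012), 3843--3855.

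\bibitem{Chow} W.-L. Chow, On the geometry of algebraic homogeneous spaces, \emph{Ann. of Math.} 50 (1949), 32--67.

\bibitem{GK} S. R. Ghorpade and K. V. Kaipa, Automorphism groups of Grassmann codes, \emph{Finite Fields Appl.} 23 (2013), 80--102. Theorem numbers refer to arXiv:1204.5547.

\bibitem{HM} J.-M. Hwang and N. Mok, Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1, \emph{J. Math. Pures Appl.} 80 (2001), 563--575.

\bibitem{MM} M. Marcus and B. N. Moyls, Transformations on tensor product spaces, \emph{Pacific J. Math.} 9 (1959), 1215--1221.

\bibitem{Pankov} M. Pankov, Recovering of the Grassmann graph from the subgraph of non-degenerate subspaces, arXiv:2601.04125 (2026).

\bibitem{Pinero} F. Pi\~nero, A note on the automorphism group of Schubert varieties, arXiv:1605.03929 (2016).

\bibitem{PZ} K. Pra\.zmowski and M. \.Zynel, Automorphisms of spine spaces, \emph{Abh. Math. Sem. Univ. Hamburg} 72 (2002), 59--77.

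\bibitem{Tits} J. Tits, \emph{Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. 386, Springer, 1974.

\bibitem{Wan} Z.-X. Wan, \emph{Geometry of Matrices}, World Scientific, 1996.

\bibitem{Westwick} R. Westwick, Linear transformations on Grassmann spaces, \emph{Pacific J. Math.} 14 (1964), 1123--1127.

\end{thebibliography}
\end{document}
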